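# A short proof that the Dixmier–Douady class of a central $G$-extension is its universal characteristic class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginot and Stiénon proved that, for a compact connected Lie group $G$, the Dixmier–Douady class of a central $G$-extension of Lie groupoids equals the characteristic class of the associated $[Z(G)\to1]$-bundle. We give a self-contained proof in two steps. A single identity with separated variables both constructs the Dixmier–Douady cocycle and compares it with the universal cocycle on a cover. Averaging over copies of the centre then carries the comparison down to the base. Connectedness is not needed. A supplement removes compactness and proves integrality.

## 1. Introduction

### Previous results

A central $G$-extension of a Lie groupoid $\Gamma$ has two classes of degree three. The Dixmier–Douady class $\mathrm{DD}$ is computed from a connection. The universal characteristic class $\mathrm{CC}$ is pulled back from the 2-group $[Z(G)\to1]$. Our subject is the main theorem of Ginot and Stiénon [GS, §4.4, Theorem 4.18]:

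> If $G$ is compact and connected, then $\mathrm{DD}=\mathrm{CC}$ for every central $G$-extension of Lie groupoids.

Central $G$-extensions were introduced by Laurent-Gengoux, Stiénon and Xu [LSX]. For $G=S^1$, Behrend and Xu [BX, §4.4], extending Murray's work on bundle gerbes [M], showed that the cocycle of a connection represents the integral Dixmier–Douady class. Suzuki [S] treats central $S^1$-extensions of Lie groups. For general $G$, the only proof I know is that of [GS]. It has five parts:

1. Invariance and horizontality computations show that the Dixmier–Douady cocycle descends to $\Gamma$. A further argument shows that its class is independent of the connection (Proposition 4.15).
2. The theorem is proved for $G=S^1$ (§4.5).
3. The Dixmier–Douady classes for $G$ and for $Z(G)$ are compared (§4.6).
4. The centre is split into circles, using the computation of $H^3([Z(G)\to1])$ in [GX], and part 2 is adapted to each circle (§4.6).
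5. The cohomology of Lie 2-groupoids is shown to be invariant under hypercovers (Lemma 4.1). This transfers the equality to $\Gamma$.

Part 5 is sketched in [GS] using simplicial homotopies and Mayer–Vietoris. For general treatments see [DI] and [HOS, §6]. The latter uses a coskeletal tower, fibre integration and simplicial homotopies.

### What is new

Parts 1–4 are replaced by one calculation, equation (6) below, made directly for $G$. Its two sides depend on independent lifts of the same point of the nerve of $\Gamma$. Both sides therefore descend, and they descend to the same form. Thus constructing $\mathrm{DD}$ and comparing it with the universal class become a single step.

Part 5 is replaced by the observation that the relevant primitive descends to $\Gamma$ once it has been averaged over a compact group.

The proof, in Section 3, uses only basic facts about principal bundles and Haar measure. It uses no lemma of [GS], no descent theorem and no computation of the cohomology of a 2-group. It applies to all compact $G$. Section 4, which is not needed for the theorem of [GS], covers non-compact groups and recovers the integrality corollary.

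The definitions below are those of [GS]. For $G=S^1$, formula (4) appears in [GS, §4.5]. Averaging differential forms is a classical device of É. Cartan and Chevalley–Eilenberg [CE].

## 2. Definitions and statement

Let $G$ be a Lie group with centre $Z$, and let $\mathfrak g\supset\mathfrak z$ be their Lie algebras. Fix a linear projection
$$
\mathrm{pr}:\mathfrak g\to\mathfrak z\qquad\text{with}\qquad \mathrm{pr}\circ\mathrm{Ad}_g=\mathrm{pr}\quad(g\in G).
$$
For compact $G$, take $\mathrm{pr}=\int_G\mathrm{Ad}_g\,dg$. If $G$ is also connected, this is the projection along $[\mathfrak g,\mathfrak g]$ used in [GS].

All differential forms take values in $\mathfrak z$ unless stated otherwise, and $A^k$ denotes $k$-forms. For a simplicial manifold $S_\bullet$, let $H^*(S)$ be the cohomology of the total complex $\bigoplus A^k(S_n)$ with differential
$$
D=d+\partial,\qquad \partial=(-1)^k\sum_i(-1)^i d_i^*\quad\text{on $k$-forms}.
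$$
This is real de Rham cohomology tensored with $\mathfrak z$.

**Central extensions.** Let
$$
1\to M\times G\to X\xrightarrow{\ \phi\ }\Gamma\to1
$$
be an extension of Lie groupoids over $M$. Write $X_\bullet$ and $\Gamma_\bullet$ for the nerves. Right multiplication makes $X\to\Gamma$ a principal $G$-bundle. The extension is *central* if $X/Z\to\Gamma$ has a smooth section for which the corresponding principal $Z$-subbundle $R\subset X$ satisfies
$$
gr=rg\qquad(g\in G,\ r\in R).
$$
Every arrow of $X$ has the form $rg$, and it commutes with $G$ exactly when $g\in Z$. So $R$ is the set of all arrows commuting with $G$. In particular, it is a subgroupoid.

**The 2-group bundle.** The associated $[Z\to1]$-bundle is the diagram of 2-groupoids
$$
\Gamma\longleftarrow[M\times Z\to R]\longrightarrow[Z\to1]
$$
from [GS, §4.3]. We need only its diagram of nerves,
$$
\Gamma_\bullet\xleftarrow{\ \pi\ }E_\bullet\xrightarrow{\ f\ }K_\bullet .
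$$
These are as follows. Indices run from $0$ to $n$, and each face map deletes an index.

- A point of $\Gamma_n$ consists of objects $m_i$ and arrows $\gamma_{ij}:m_i\to m_j$ for $i<j$, with $\gamma_{jk}\gamma_{ij}=\gamma_{ik}$.
- A point of $E_n$ is a point of $\Gamma_n$ together with an arbitrary lift $r_{ij}\in R$ of each $\gamma_{ij}$. There is no further datum or condition, because two arrows of $R$ over the same arrow of $\Gamma$ are joined by a unique 2-arrow.
- A point of $K_n$ is a family $(z_{ijk})_{i<j<k}$ in $Z$ with
$$
z_{ijk}\,z_{ikl}=z_{ijl}\,z_{jkl}.\tag{1}
$$

The map $\pi$ forgets the lifts. The map $f$ records their failure to compose:
$$
r_{jk}\,r_{ij}=r_{ik}\,z_{ijk}.\tag{2}
$$
Associativity in $R$ gives (1). The sign convention in (2) is that of [GS, §4.5].

**The universal characteristic class.** Let $u=z^{-1}dz$ be the Maurer–Cartan form on $K_2=Z$. It is closed because $Z$ is abelian, and $\partial u=0$ by (1). The class $\mathrm{CC}\in H^3(\Gamma)$ is defined by
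$$
\pi^*\mathrm{CC}=f^*[u].\tag{3}
$$
Pairing with $\xi\in\mathfrak z^*$ gives the formulation in [GS], namely $\xi\mapsto(\pi^*)^{-1}f^*[\xi\circ u]$. We shall prove, rather than assume, that (3) has exactly one solution.

**The Dixmier–Douady class.** Let $\alpha$ be a $\mathfrak g$-valued connection form on $X\to\Gamma$. Put $\theta=\mathrm{pr}\circ\alpha\in A^1(X_1)$, and let $\theta_R$ be its restriction to $R=E_1$. By definition, $\mathrm{DD}$ is the class of the cocycle $\Omega_\alpha$ in part (a) below.

**Theorem.** *For every central $G$-extension and every connection $\alpha$, the following hold.*

*(a) There is a unique 3-cochain $\Omega_\alpha$ on $\Gamma_\bullet$ with $\phi^*\Omega_\alpha=D\theta$. It is a cocycle, and*
$$
\pi^*\Omega_\alpha=f^*u+D\theta_R.\tag{4}
$$

*(b) If $Z$ is compact, then $\pi^*:H^3(\Gamma)\to H^3(E)$ is injective.*

*Consequently $\mathrm{DD}=\mathrm{CC}$ whenever $Z$ is compact, and in particular for every compact Lie group $G$.*

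## 3. Proof

### Part (a): separation of variables

Pullback of forms along a surjective submersion is injective. This has the following consequence.

**Lemma 1.** *Let $p:P\to B$ and $q:Q\to B$ be surjective submersions. If forms $a$ on $P$ and $b$ on $Q$ have the same pullback to $P\times_BQ$, then $a=p^*w$ and $b=q^*w$ for a unique form $w$ on $B$.*

*Proof.* If $s$ is a local section of $q$, pulling back along $(\mathrm{id},s\circ p)$ gives $a=p^*s^*b$ over its domain. By injectivity of $p^*$, the forms $s^*b$ glue to the unique $w$ with $a=p^*w$. Then $b-q^*w$ pulls back to zero on $P\times_BQ$, so it vanishes. ∎

Write $\beta(x)$ for the pullback of a form $\beta$ along a smooth map $x$, and put $\mu=\mathrm{pr}(g^{-1}dg)\in A^1(G)$. Note that $\mu$ restricts to $u$ on $Z$. Apply $\mathrm{pr}$ to the transformation law $\alpha(xg)=\mathrm{Ad}_{g^{-1}}\alpha(x)+g^{-1}dg$, and to the same law for the Maurer–Cartan form. For smooth maps $x$ into $X$ and $g,h$ into $G$, this gives
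$$
\theta(xg)=\theta(x)+\mu(g),\qquad \mu(gh)=\mu(g)+\mu(h).\tag{5}
$$
Also $d\mu=0$ by the Maurer–Cartan equation, since an invariant projection kills $[\mathfrak g,\mathfrak g]$.

A point of $X_2\times_{\Gamma_2}E_2$ consists of a composable pair $(x,y)$ and a triple $(r_{01},r_{12},r_{02})$ over the same point of $\Gamma_2$. Thus $x=r_{12}g$ and $y=r_{01}h$ for smooth $G$-valued functions $g,h$. Centrality and (2) give $xy=r_{02}z_{012}gh$. On expanding by (5), the terms $\mu(g)$ and $\mu(h)$ cancel:
$$
\boxed{\ \theta(xy)-\theta(x)-\theta(y)=u(z_{012})+\theta(r_{02})-\theta(r_{12})-\theta(r_{01}).\ }\tag{6}
$$
The left side comes from the form $\partial\theta$ on $X_2$. The right side comes from the form $f^*u+\partial\theta_R$ on $E_2$. By Lemma 1, there is $\eta\in A^1(\Gamma_2)$ with
$$
\phi^*\eta=\partial\theta,\qquad \pi^*\eta=f^*u+\partial\theta_R.
$$

On $X_1\times_{\Gamma_1}E_1$ we have $x=rg$, so $d\theta(x)=d\theta(r)$ by (5) and $d\mu=0$. By Lemma 1, there is $\omega\in A^2(\Gamma_1)$ with
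$$
\phi^*\omega=d\theta,\qquad \pi^*\omega=d\theta_R.
$$
Hence $\Omega_\alpha=\omega+\eta$ satisfies $\phi^*\Omega_\alpha=D\theta$ and (4). Since $\phi^*$ is injective on forms, $\Omega_\alpha$ is unique and $D\Omega_\alpha=0$.

### Part (b): averaging

The map $E_n\to\Gamma_n$ is a principal bundle for the compact group $T_n=\prod_{0\le i<j\le n}Z$, which acts separately on each lift $r_{ij}$. Each face map is equivariant with respect to a coordinate projection $T_n\to T_{n-1}$, and this projection preserves normalized Haar measure. Averaging over the groups $T_n$ therefore commutes with $\partial$. It also commutes with $d$ and fixes forms pulled back from $\Gamma_\bullet$.

Let $W$ be a 3-cocycle on $\Gamma_\bullet$ with
$$
\pi^*W=D(\beta_0+\beta_1+\beta_2),\qquad \beta_n\in A^{2-n}(E_n).
$$
By averaging this equation, we may assume that each $\beta_n$ is $T_n$-invariant. We claim that each $\beta_n$ is then basic, that is, pulled back from $\Gamma_n$.

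The form $\beta_0$ is basic because $E_0=\Gamma_0$, and $\beta_2$ is basic because it is an invariant function. If $W_2$ denotes the component of $W$ on $\Gamma_2$, it follows that
$$
\partial\beta_1=\pi^*W_2-d\beta_2
$$
is basic. For $\zeta\in\mathfrak z$, let $\hat\zeta$ be its fundamental vector field on $R$. Let $V$ be the vertical vector field on $E_2$ that moves $r_{02}$ along $\hat\zeta$ and fixes $r_{01}$ and $r_{12}$. Then
$$
0=\iota_V\partial\beta_1=d_1^*\big(\iota_{\hat\zeta}\beta_1\big).
$$
Since $d_1$ is surjective, $\beta_1$ is horizontal. Being invariant as well, it is basic.

Thus $\beta_0+\beta_1+\beta_2=\pi^*b$ for a cochain $b$ on $\Gamma_\bullet$. Since $\pi^*$ is injective on forms, $W=Db$. This proves (b).

By (a), the class $\mathrm{DD}$ solves (3). By (b), it is the only solution. Hence $\mathrm{DD}=\mathrm{CC}$. ∎

Equation (3) involves neither $\alpha$ nor $\mathrm{pr}$, so the independence of $\mathrm{DD}$ from these choices follows too.

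## 4. Supplement: non-compact groups and integrality

In this section manifolds are Hausdorff and paracompact. For an abelian group $L$, let $H^*(S;L)$ be the total cohomology of the double complex of smooth singular $L$-valued cochains on $S_\bullet$. By de Rham's theorem, integration gives a natural isomorphism $H^*(S)\cong H^*(S;\mathfrak z)$.

The next lemma is a special case of cohomological descent [DI]. The explicit form of $E_\bullet$ allows a short proof.

**Lemma 2.** *For any $Z$ and any $L$, the map $\pi^*:H^*(\Gamma;L)\to H^*(E;L)$ is an isomorphism.*

*Proof.* Fix $k$, and consider the map of simplicial sets
$$
C^\infty(\Delta^k,E_\bullet)\longrightarrow C^\infty(\Delta^k,\Gamma_\bullet).
$$
Every lift of the boundary of an $n$-simplex extends to a lift of that simplex:

- For $n=0$, this holds because $E_0=\Gamma_0$.
- For $n=1$, it holds because a principal $Z$-bundle over $\Delta^k$ has a smooth section.
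- For $n\ge2$, a lift is just a lift of each edge, and all edges lie in the boundary.

A map of simplicial sets with this lifting property is a homotopy equivalence [GJ, Chapter I]. So $\pi^*$ is an isomorphism on $\partial$-cohomology for each $k$. The double complexes lie in the first quadrant, so it is also an isomorphism on total cohomology. ∎

**Corollary.** *Let $G$ be any Lie group with an invariant projection $\mathrm{pr}$, for example a connected group with reductive Lie algebra. Put $\Lambda=\ker(\exp:\mathfrak z\to Z)$. For every central $G$-extension, $\mathrm{DD}=\mathrm{CC}$, and this class lies in the image of $H^3(\Gamma;\Lambda)\to H^3(\Gamma;\mathfrak z)$.*

*Proof.* The equality follows from part (a) of the Theorem and Lemma 2 with $L=\mathfrak z$.

The identity component $\mathfrak z/\Lambda$ of $Z$ is divisible, so its identity map extends to a homomorphism $\chi:Z\to\mathfrak z/\Lambda$. Regard $\chi$ as a singular 0-cochain on $K_2$. By (1), $\partial\chi=0$. For a smooth path $\gamma$ in $Z$ we have $\gamma(1)=\gamma(0)\exp\int_\gamma u$, and hence
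$$
\chi(\gamma(1))-\chi(\gamma(0))=\int_\gamma u\pmod\Lambda .
$$
Thus $u$ reduces modulo $\Lambda$ to the total coboundary of $\chi$. By (4), $\pi^*\mathrm{DD}$ vanishes in $H^3(E;\mathfrak z/\Lambda)$. By Lemma 2, $\mathrm{DD}$ vanishes in $H^3(\Gamma;\mathfrak z/\Lambda)$. The long exact sequence of $0\to\Lambda\to\mathfrak z\to\mathfrak z/\Lambda\to0$ finishes the proof. ∎

The equality therefore holds for every group for which [GS] defines a Dixmier–Douady class. For compact connected $G$, the integrality statement is [GS, Corollary 4.20].
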